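\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,tcolorbox,hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\PP}{\mathbb P}
\newcommand{\ad}{\mathrm{ad}}

\title{Maximal subbundles of associated bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

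\begin{abstract}
Theorems of Segre, Hirschowitz and Holla give the degree and the number of the maximal subbundles of a general vector bundle on a curve of genus $g$. We study the bundles $V_P$ associated with a very general principal $G$-bundle $P$ on a very general curve and an irreducible representation $V$. Their rank is unbounded, while their number of moduli is fixed. For every simply connected semisimple $G$ we prove that, for all but finitely many $V$, the maximal line subbundles of $V_P$ have degree $1-g$, exactly as for a general bundle. The exceptions are bounded explicitly. When the weight spaces of $V$ are lines, we obtain the generic degree without exceptions, in every topological type, and show that in the critical case there are exactly $(\dim V)^g$ maximal line subbundles. For symmetric powers of a rank-two bundle we also treat subbundles of all ranks.
\end{abstract}

\tableofcontents

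\section{Introduction}\label{sec:intro}

Let $C$ be a smooth projective complex curve of genus $g\ge2$, let $G$ be a connected reductive group, and let $V$ be an irreducible representation of $G$ of dimension $N\ge2$. A principal $G$-bundle $P$ on $C$ has an associated vector bundle $V_P$ of rank $N$.

\begin{definition}
For a vector bundle $\cV$ of rank $N$ and $0<w<N$, let $e_w(\cV)$ be the largest degree of a subsheaf of rank $w$. Subsheaves of this degree are subbundles, and are called \emph{maximal}.
\end{definition}

The pairs $(C,P)$ of given genus and given topological type $\tau\in\pi_1(G)$ form a smooth irreducible stack. The words \emph{general} and \emph{very general} refer to this stack.

\begin{tcolorbox}
\textbf{Question.} Let $(C,P)$ be very general.
\begin{enumerate}
\item[(i)] Do the maximal subbundles of $V_P$ have the same degree as those of a general vector bundle of the same rank and degree?
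\item[(ii)] When a general bundle has finitely many of them, does $V_P$ have the same number?
\end{enumerate}
\end{tcolorbox}

\subsection*{General bundles}
Hirschowitz \cite{Hir88} proved that every bundle $\cV$ of rank $N$ and degree $d$ satisfies
\begin{equation}\label{eq:hirschowitz}
 e_w(\cV)\ \ge\ \left\lfloor\frac{wd-w(N-w)(g-1)}{N}\right\rfloor ,
\end{equation}
with equality for general $\cV$. In the \emph{critical case}, where the fraction is an integer, a general bundle has a finite number $m(N,d,w,g)$ of maximal subbundles, computed by Holla \cite{Hol04}. For $w=1$ this number is $N^g$, which for $N=2$ goes back to Segre \cite{Seg89}. Bhosle \cite{Bho06} and Debnath \cite{Deb26} have carried these results over to certain singular curves. In all these theorems the bundle is general among all bundles of its rank and degree.

\subsection*{Associated bundles}
The bundles $V_P$ are very special. They depend on about $(g-1)\dim G$ parameters, however large $N$ is, whereas a general bundle depends on $N^2(g-1)+1$. The dimension count that gives equality in \eqref{eq:hirschowitz} therefore says nothing about them.

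It is classical that $V_P$ is semistable when $P$ is \cite{RR84}. For very general $P$ it is stable, by the correspondence with unitary representations; for $\SL_2$ this underlies Mumford's example \cite[Chapter~I, \S10]{Har70}. In degree zero, stability gives $e_1\le-1$. For large $N$ the Question asks for $e_1=1-g$.

The case $V=\Sym^k\mathbb C^2$, $w=1$ concerns the curves on a ruled surface. Friedman and Morgan conjectured that on a general ruled surface every component of the Hilbert scheme of curves is smooth of the expected dimension \cite{FM99}. The corresponding virtual count is the Seiberg--Witten invariant $(k+1)^g$ \cite{LL95,OT02,DKO07}. Theta divisors of symmetric powers, which control a \emph{general} twist by a line bundle, are studied in \cite{ACCMT20}. The Question requires control of \emph{every} twist.

\subsection*{Results}
The main theorem applies to all irreducible representations of all simply connected semisimple groups.

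\begin{introthm}\label{thm:all}
Let $G$ be semisimple and simply connected, with $\nu$ roots, and let $(C,P)$ be very general of genus $g\ge2$. For every irreducible representation $V$ of dimension $N\ge2$,
\[
 e_1(V_P)\ \le\ -(g-1)\bigl(1-N^{-1/\nu}\bigr).
\]
In particular, if $N>(g-1)^\nu$, then $e_1(V_P)=1-g$, as for a general bundle of rank $N$ and degree zero. In that case every line bundle $M$ on $C$ satisfies
\[
 H^0(V_P\otimes M)=0\ \text{ if }\deg M<g-1,\qquad
 H^1(V_P\otimes M)=0\ \text{ if }\deg M>g-1 .
\]
\end{introthm}

Thus, for given $G$ and $g$, part (i) of the Question has a positive answer for line subbundles for all but finitely many $V$. For $G=\SL_r$ this covers all but finitely many Schur functors of a very general bundle with trivial determinant.

Call $V$ \emph{multiplicity-free} if its weight spaces are lines. Examples are the symmetric and exterior powers of the standard representation of $\GL_r$, all minuscule representations, and all external tensor products of these. For such $V$ we answer both parts of the Question for line subbundles. Write $d=\deg V_P$, let $\Quot_e(V_P)$ be the scheme of line subsheaves of degree $e$, and put
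\begin{equation}\label{eq:expected}
 \chi_e=d-Ne-N(g-1),\qquad D_e=\chi_e+g-1 .
\end{equation}
Let $\tau_\ad$ be the image of $\tau$ in $\pi_1(G_\ad)$.

\begin{introthm}\label{thm:count}
Let $G$ be connected reductive, let $V$ be multiplicity-free, and let $(C,P)$ be very general of genus $g\ge2$ and any type $\tau$.
\begin{enumerate}
\item If $D_e<0$, then $\Quot_e(V_P)$ is empty. Hence equality holds in \eqref{eq:hirschowitz} for $w=1$.
\item If $D_e=0$, then $\Quot_e(V_P)$ is finite and reduced, and $V_P$ has exactly $N^g$ maximal line subbundles.
\item If $D_e>0$, and either $\chi_e\ne0$ or $\tau_\ad=0$, then $\Quot_e(V_P)$ has pure dimension $D_e$.
\end{enumerate}
\end{introthm}

For instance, in the critical case the tensor product of general bundles of ranks $r_1,\dots,r_n$ has exactly $(r_1\cdots r_n)^g$ maximal line subbundles. For $\Sym^k\mathbb C^2$ the theorem gives the dimension predicted by Friedman and Morgan, apart from the classes with $\chi_e=0$ on ruled surfaces of odd degree.

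For $\SL_2$ a different method reaches subbundles of every rank.

\begin{introthm}\label{thm:sym}
Let $p\ge N$ be an odd prime, and let $E$ be a general bundle of rank two and degree zero on a general curve of genus $g\ge2$. Then
\[
 e_w(\Sym^{N-1}E)\ \le\ -\frac{w(N-w)(g-1)}{p}\qquad(0<w<N).
\]
For $N=p$, equality holds in \eqref{eq:hirschowitz} for all $w$, and in the critical case the scheme of maximal subbundles is finite of length $m(p,0,w,g)$. On any given smooth curve the same statements hold for all but finitely many $p$.
\end{introthm}

By the prime number theorem one can take $p/N\to1$. So the bound is asymptotically sharp on every curve, uniformly in $w$.

These results do not settle the Question in full. We do not prove the sharp bound or the count for representations with higher weight multiplicities when $N\le(g-1)^\nu$. For general $G$ we do not treat $2\le w\le N-2$. We also do not prove that the positive-dimensional Quot schemes are smooth.

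\section{Strategy of the proof}\label{sec:strategy}

A $G$-bundle on a nodal curve is a bundle on the normalization together with gluings $A_i$ between the fibres at the branches $p_i,q_i$ of the nodes. Its line subbundles are solutions of equations of the form
\[
 s(q_i)=\lambda_iA_i\,s(p_i),
\]
with unknown scalars $\lambda_i$. These equations still make sense when $q_i=p_i$. They then say that $s(p_i)$ is an eigenvector of $A_i$, that is, a weight vector for a maximal torus. The unknowns $\lambda_i$ drop out, and what remains is a finite list of \emph{linear} problems. Proposition~\ref{prop:transport} shows that emptiness, or the right number of solutions, passes from these linear problems to a general smooth pair. We solve them in two situations.

\medskip\noindent
\emph{Arbitrary representations} (Section~\ref{sec:all}). We take the normalization to be $\PP^1$ and the tori to be conjugate under one principal $\SL_2\subset G$. A solution can then be projected to any irreducible summand $\Sym^K\mathbb C^2$ of $V$, and a nonzero projection gives a degree bound that improves with $K$. Large representations usually have summands with small $K$, so this is not enough by itself. The key point is that $s(p_i)$ is a weight vector for a whole maximal torus. Such a vector cannot lie in the small summands unless $V$ is itself small (Lemma~\ref{lem:prv}).

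\medskip\noindent
\emph{Multiplicity-free representations} (Sections~\ref{sec:elliptic} and~\ref{sec:count}). We take the normalization to be an elliptic curve, which carries a semistable bundle of every type. There are $N^{g-1}$ choices of eigenlines, and we show that each gives exactly $N$ solutions.

\medskip
Theorem~\ref{thm:sym} is proved in Section~\ref{sec:higher} by reduction modulo $p$.

\begin{remark}[Relation to earlier arguments]
The specialization $q_i=p_i$ plays the role of the elliptic tails of Eisenbud and Harris \cite{EH86}. Counting subbundles by degeneration appears in \cite{Tei04}. Comparing a nodal curve with its smoothing is also the method of \cite{Deb26}, where the count is carried in the opposite direction. The filtration argument of Section~\ref{sec:higher} is the one used for Frobenius direct images in \cite{JRXY06,Sun08,JP15}, and the link between dormant opers and Holla's number is due to Joshi and Wakabayashi \cite{Jos17,Wak14}. Our contribution there is to apply these ideas to symmetric powers and lift the result to characteristic zero.
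\end{remark}

\section{Common setup and the virtual count}\label{sec:setup}

\textbf{Conventions.} Projective spaces parametrize lines. In this section $C$ is a smooth curve of any genus $g$, $P$ is any $G$-bundle on it, and $\cV=V_P$.

A point of $\Quot_e(\cV)$ is a pair $(M,[s])$ with $M\in\Pic^{-e}(C)$ and $0\ne s\in H^0(\cV\otimes M)$. The number $\chi_e$ in \eqref{eq:expected} is $\chi(\cV\otimes M)$.

Let $F\subset\PP(V^\vee)$ be the unique closed $G$-orbit, and let
\[
 \pi:X=P\times^GF\longrightarrow C
\]
be the \emph{flag bundle} of $V$. By the Borel--Weil theorem, $\pi_*\cO_X(1)=\cV$. A pair $(M,[s])$ is therefore the same as an effective divisor on $X$ in a fixed algebraic equivalence class. A point $x\in X$ is a line of covectors on $\cV_{\pi(x)}$. We say that $s$ \emph{passes through} $x$ if these covectors annihilate $s(\pi(x))$. For $x=(x_1,\dots,x_v)\in X^v$, let $Z_e(x)\subset\Quot_e(\cV)$ be the closed subscheme of pairs passing through all the $x_j$.

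The following computation is standard; compare \cite{OT02}.

\begin{lemma}[The virtual count]\label{lem:virtual}
Suppose that $D=D_e\ge0$, and let $x\in X^D$. Then $Z_e(x)$ is nonempty. If it is finite, then its length is $N^g$, and $\Quot_e(\cV)$ has pure dimension $D$.
\end{lemma}
\begin{proof}
Choose a reduced divisor $R$ of large degree $\rho$, disjoint from the points $\pi(x_j)$, and normalize the Poincar\'e bundle at a point of $C$. The spaces $H^0(\cV\otimes M(R))$ form a vector bundle $\mathcal E$ on $\Pic^{-e}(C)$ of rank $\chi_e+N\rho$. Thus $\dim\PP(\mathcal E)=D+N\rho$.

In $\PP(\mathcal E)$, the scheme $\Quot_e(\cV)$ is cut out by $N\rho$ sections of line bundles numerically equivalent to $\cO(1)$, and $Z_e(x)$ by $D$ more. Grothendieck--Riemann--Roch gives $c(\mathcal E)=\exp(-N\theta)$, where $\theta$ is the theta class. Hence the top self-intersection of $\cO(1)$ is $N^g\theta^g/g!=N^g$. This proves the assertions on $Z_e(x)$, and shows that each component of $\Quot_e(\cV)$ has dimension at least $D$.

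A complete positive-dimensional family of divisors covers $X$. Its members through a given point therefore form a nonempty subfamily of codimension at most one. So a component of dimension greater than $D$ would make $Z_e(x)$ infinite.
\end{proof}

\section{Transport from singular curves}\label{sec:transport}

Let $B$ be a smooth curve of genus $h\in\{0,1\}$, and put $n=g-h$. Fix a $G$-bundle $P_0$ of type $\tau$ on $B$, with associated bundle $\cV$ and flag bundle $X$. Fix integers $e$ and $v\ge0$. The numbers $\chi_e$ and $D_e$ are computed in genus $g$.

\begin{definition}[Gluing data]\label{def:gluing}
A \emph{gluing datum} $\xi$ consists of points $p_i,q_i\in B$ and $G$-isomorphisms $A_i:P_0|_{p_i}\to P_0|_{q_i}$ for $1\le i\le n$, together with points $x_1,\dots,x_v\in X$. The points need not be distinct.

Let $Z_\xi$ be the scheme of triples $(M,(\Lambda_i),[s])$, where $M\in\Pic^{-e}(B)$, each $\Lambda_i\subset M_{p_i}\oplus M_{q_i}$ is a line, and $s$ is a nonzero section of $\cV\otimes M$ through the $x_j$ such that
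\begin{equation}\label{eq:gluing}
 \bigl(A_is(p_i),\,s(q_i)\bigr)\in\cV_{q_i}\otimes\Lambda_i
 \qquad(1\le i\le n).
\end{equation}
A point of $Z_\xi$ is \emph{invertible} if no $\Lambda_i$ is a coordinate axis.
\end{definition}

\begin{proposition}[Transport]\label{prop:transport}
Let $(C,P)$ be a general pair of genus $g$ and type $\tau$.
\begin{enumerate}
\item If $v=0$ and $Z_\xi$ is empty for one gluing datum $\xi$, then $\Quot_e(V_P)$ is empty.
\item Suppose that $v=D_e$, and that for one $\xi$ the scheme $Z_\xi$ is finite with at least $N^g$ invertible points. Then, for a general $v$-tuple $x$ of points of the flag bundle of $P$, the scheme $Z_e(x)$ consists of $N^g$ reduced points.
\end{enumerate}
\end{proposition}
\begin{proof}
We use the following observation twice. Let $Z\to T$ be a proper morphism to a smooth variety. If one fibre is empty, or finite, then so are the nearby fibres. Suppose that near an isolated point $z$ of that fibre, $Z$ is defined by $m$ equations in a smooth $T$-scheme of relative dimension $m$. Then $Z\to T$ is open at $z$ in the classical topology, so every nearby fibre has a point close to $z$.

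\smallskip\noindent
\emph{Step 1: separating the points.}
The gluing data form a smooth irreducible variety, over which the $Z_\xi$ form a proper family. As in Lemma~\ref{lem:virtual}, this family embeds locally in a smooth family of relative dimension
\[
 h+n+(\chi_e+Nn+N\rho)-1=D_e+Nn+N\rho ,
\]
in which it is defined by $N\rho+Nn+v$ equations. By the observation, the hypothesis of (1) or (2) holds for all data close to $\xi$. We may thus assume that the points $p_i$, $q_i$, $\pi(x_j)$ are pairwise distinct.

\smallskip\noindent
\emph{Step 2: the nodal curve.}
Identify $p_i$ with $q_i$ to get an integral nodal curve $C'$ of arithmetic genus $g$, with normalization $\phi:B\to C'$. The $A_i$ glue $P_0$ to a $G$-bundle $P'$. The sheaf
\[
 M_\Lambda=\ker\Bigl(\phi_*M\longrightarrow\bigoplus_i(M_{p_i}\oplus M_{q_i})/\Lambda_i\Bigr)
\]
is torsion-free of rank one and degree $-e$. Every such sheaf on $C'$ arises in this way, and the line bundles correspond bijectively to the data with no $\Lambda_i$ an axis \cite{OS79}. The sections of $V_{P'}\otimes M_\Lambda$ are the solutions of \eqref{eq:gluing}.

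Let $Z'$ be the scheme of pairs consisting of such a sheaf $M'$ and, up to scale, a nonzero section of $V_{P'}\otimes M'$ through the $x_j$. Then $Z_\xi$ surjects onto $Z'$. In case (1), $Z'$ is empty. In case (2), it is finite, and $M'$ is a line bundle at $N^g$ or more of its points.

\smallskip\noindent
\emph{Step 3: smoothing.}
Nodal curves, and $G$-bundles on them, deform without obstruction. Choose a smoothing of $(C',P',x)$ over a smooth pointed curve $T$, with a section in the smooth locus. The type of the bundle stays equal to $\tau$. The relative compactified Jacobian is projective over $T$ \cite{AK80}, so $Z'$ is the special fibre of a proper $T$-scheme. Its other fibres are the schemes $Z_e(x)$ of smooth pairs. In case (1), these are empty near the special point.

In case (2) they are finite near the special point. The relative Picard scheme is smooth over $T$. Hence the equations of Lemma~\ref{lem:virtual} let us apply the observation at each point where $M'$ is a line bundle. A nearby fibre then has at least $N^g$ points. Its length is $N^g$ by Lemma~\ref{lem:virtual}, so it is reduced.

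Both conclusions are open conditions on an irreducible stack. Having found one smooth example, we obtain them in general.
\end{proof}

Fix a maximal torus $T_G\subset G$ and an element $t\in T_G$ on which distinct weights of $V$ take distinct values. A gluing datum is \emph{diagonal} if $q_i=p_i$ and $A_i$ is conjugate to $t$, for all $i$. Condition \eqref{eq:gluing} then reads $\beta A_is(p_i)=\alpha s(p_i)$, where $\Lambda_i=[\alpha:\beta]$. This gives the following description.

\begin{lemma}[Diagonal data]\label{lem:diagonal}
For a diagonal datum, a section $s$ satisfies \eqref{eq:gluing} for some $\Lambda_i$ if and only if $s(p_i)$ lies in an eigenspace of $A_i$. These eigenspaces are translates of the weight spaces of $V$. If moreover $s(p_i)\ne0$, then $\Lambda_i$ is unique and is not an axis. \qed
\end{lemma}

\section{Arbitrary representations}\label{sec:all}

In this section $G$ is semisimple and simply connected, with $\nu$ roots.

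\subsection{Balanced modifications}

\begin{lemma}\label{lem:balanced}
Let $U=\Sym^K\mathbb C^2$, let $\ell_1,\dots,\ell_g$ be lines in $U$, and let $p_1,\dots,p_g\in\PP^1$ be distinct. For general $\gamma_1,\dots,\gamma_g\in\SL_2$ the following holds. If a nonzero section $s$ of $U\otimes\cO(b)$ satisfies $s(p_i)\in\gamma_i\ell_i$ for all $i$, then
\[
 b\ \ge\ (g-1)\frac{K}{K+1}.
\]
\end{lemma}
\begin{proof}
Let $\cW_j\supset U\otimes\cO$ be the sheaf of sections with at most simple poles at $p_1,\dots,p_j$, the residue at $p_i$ lying in $\gamma_i\ell_i$. We show by induction that the $\gamma_i$ can be chosen so that $\cW_j$ is balanced, that is, the degrees of its summands differ by at most one. This is an open condition on the $\gamma_i$.

Write $\cW_{j-1}=\cO(c+1)^a\oplus\cO(c)^{K+1-a}$ with $0\le a\le K$. The fibre of the first summand at $p_j$ is a proper subspace of $U$. Since $U$ is irreducible, it does not contain a general translate $\gamma_j\ell_j$. The first summand is then saturated in $\cW_j$. The quotient contains $\cO(c)^{K+1-a}$ with colength one, so it is $\cO(c+1)\oplus\cO(c)^{K-a}$. The extension splits, and $\cW_j$ is balanced.

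The sections in the statement are those of $\cW_g(b-g)$. A balanced bundle with a nonzero section has positive Euler characteristic. Hence $(K+1)(b-g+1)+g\ge1$, which is the asserted inequality.
\end{proof}

\subsection{Weight vectors and the principal \texorpdfstring{$\SL_2$}{SL2}}

Choose Chevalley generators $E_\alpha,F_\alpha$, indexed by the simple roots. Write the sum of the positive coroots as $\sum c_\alpha\alpha^\vee$; all $c_\alpha$ are positive. The elements
\[
 E_0=\sum_\alpha E_\alpha,\qquad F_0=\sum_\alpha c_\alpha F_\alpha
\]
define the \emph{principal} homomorphism $\SL_2\to G$, which sends the diagonal torus into $T_G$. The \emph{level} of a nonzero vector $y\in V$ is the largest $K$ such that $y$ has a nonzero image under some $\SL_2$-equivariant map $V\to\Sym^K\mathbb C^2$.

We use the following theorem of Parthasarathy, Ranga Rao and Varadarajan \cite[Theorem~2.1]{PRV67}. Write $V(\eta)$ for the irreducible representation of highest weight $\eta$. If $\eta$ and $\eta+\mu$ are dominant, then the multiplicity of $V(\eta+\mu)$ in $V\otimes V(\eta)$ is the dimension of
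\begin{equation}\label{eq:prv}
 \bigl\{y\in V\text{ of weight }\mu:\
 E_\alpha^{\langle\eta,\alpha^\vee\rangle+1}y=0\text{ for all simple }\alpha\bigr\}.
\end{equation}

\begin{lemma}[Weight vectors have large level]\label{lem:prv}
If $V$ contains a nonzero $T_G$-weight vector $y$ of level $K$, then $N\le(K+1)^\nu$.
\end{lemma}
\begin{proof}
Let $\mu$ be the weight of $y$. By the definition of the level, $E_0^{K+1}y=F_0^{K+1}y=0$. The simple roots are linearly independent, so the component of $E_0^{K+1}y$ of weight $\mu+(K+1)\alpha$ is $E_\alpha^{K+1}y$. The same reasoning applies to $F_0$, and we get
\begin{equation}\label{eq:strings}
 E_\alpha^{K+1}y=F_\alpha^{K+1}y=0\qquad\text{for every simple }\alpha .
\end{equation}

Fix $\alpha$ and put $\mu_\alpha=\langle\mu,\alpha^\vee\rangle$. Decompose $y$ into isotypic components for the $\SL_2$ attached to $\alpha$. Let $m_\alpha$ be the largest highest weight that occurs, and put $\eta_\alpha=(m_\alpha-\mu_\alpha)/2$. Then $\eta_\alpha$ is the largest $j$ with $E_\alpha^jy\ne0$, and $\eta_\alpha+\mu_\alpha$ is the largest $j$ with $F_\alpha^jy\ne0$. By \eqref{eq:strings}, both are integers between $0$ and $K$.

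Let $\eta$ be the weight with $\langle\eta,\alpha^\vee\rangle=\eta_\alpha$ for all simple $\alpha$. Then $y$ lies in the space \eqref{eq:prv}, so $V$ is a summand of $V(\eta+\mu)\otimes V(\eta)^\vee$. By the Weyl dimension formula, a dominant weight whose coordinates are at most $K$ gives a representation of dimension at most $(K+1)^{\nu/2}$. Applying this to both factors proves the lemma.
\end{proof}

\subsection{The degree bound}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
There are countably many $V$ and countably many degrees. It therefore suffices to fix $V$ and an integer
\begin{equation}\label{eq:b-small}
 b<(g-1)\bigl(1-N^{-1/\nu}\bigr),
\end{equation}
and to show that $\Quot_{-b}(V_P)$ is empty for a general pair.

Take $B=\PP^1$ with the trivial $G$-bundle, and distinct points $p_1,\dots,p_g$. Choose $\gamma_1,\dots,\gamma_g\in\SL_2$ satisfying Lemma~\ref{lem:balanced} for every $\Sym^K\mathbb C^2$ that occurs in $V$ and every choice of weight lines $\ell_i$ in it. These are finitely many nonempty open conditions. Map the $\gamma_i$ to $G$ by the principal homomorphism. Let $\xi$ be the diagonal datum with $A_i=\gamma_it\gamma_i^{-1}$ and $v=0$.

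Suppose that $Z_\xi$ has a point, with section $s$ of $V\otimes\cO(b)$. By Lemma~\ref{lem:diagonal}, each $\gamma_i^{-1}s(p_i)$ lies in a weight space of $T_G$. Since $b<g$, one of these vectors is nonzero. Call it $y$, and let $K$ be its level. Choose an $\SL_2$-equivariant map $\varpi:V\to\Sym^K\mathbb C^2$ with $\varpi(y)\ne0$.

The map $\varpi$ sends each weight space of $T_G$ into a weight line. So $\varpi\circ s$ is a nonzero section to which Lemma~\ref{lem:balanced} applies. Together with Lemma~\ref{lem:prv}, this gives
\[
 b\ \ge\ (g-1)\Bigl(1-\frac1{K+1}\Bigr)\ \ge\ (g-1)\bigl(1-N^{-1/\nu}\bigr),
\]
contrary to \eqref{eq:b-small}. Hence $Z_\xi$ is empty, and Proposition~\ref{prop:transport}(1) proves the bound.

If $N>(g-1)^\nu$, the bound gives $e_1(V_P)<2-g$. On the other hand $D_{1-g}=g-1\ge0$, so $e_1(V_P)\ge1-g$ by Lemma~\ref{lem:virtual}. This proves the equality and the vanishing of $H^0$. The vanishing of $H^1$ follows by Serre duality from the result for $V^\vee$.
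\end{proof}

\section{Associated bundles on an elliptic curve}\label{sec:elliptic}

Now $G$ is any connected reductive group, $\tau$ is any type, and $B$ is an elliptic curve.

\subsection{The choice of the bundle}

A compact form of $G_\ad$ is a product of simple groups. In each factor, $\tau_\ad$ determines a central element of the universal cover. Every element of a compact connected semisimple group is a commutator \cite{Got49}. We can therefore choose a commuting pair in that factor whose lifts have this commutator. When the central element is trivial, we choose a general pair in a maximal torus.

These pairs define a flat $G_\ad$-bundle on $B$ of type $\tau_\ad$, whose monodromy is nontrivial in every simple factor. The obstruction to lifting it to $G$ is topological and vanishes. After twisting by a bundle for the connected centre, we get a lift $P_0$ of type $\tau$. Put $\cV=V_{P_0}$. We need two properties.

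\begin{enumerate}
\item[(a)] Let $\cV'$ be a vector bundle of rank at least two whose projectivization is associated with $P_0$ by an irreducible projective representation. Then $\cV'$ is polystable, and it is not a direct sum of copies of one line bundle.
\item[(b)] If $\tau_\ad=0$ and $V$ is multiplicity-free, then $\cV$ is a direct sum of pairwise nonisomorphic line bundles of equal degree.
\end{enumerate}

In (a), polystability holds because $\cV'$ is projectively flat and unitary. If $\cV'$ were a sum of copies of one line bundle, its endomorphism bundle would be trivial. Holomorphic sections of a flat unitary bundle are flat, so the projective monodromy would be trivial. This is impossible, since some simple factor of $G_\ad$ acts faithfully. Property (b) follows from the generality of the pair in the torus.

A bundle of the form described in (b) will be called \emph{regular}. This is an open condition: it means that the bundle is semistable and its Jordan--H\"older factors are distinct line bundles.

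\subsection{Divisors through general points}

Let $X$ be the flag bundle of $V$ over $B$. Fix $b$ such that $a=\deg\cV+Nb$ is positive. The pairs $(M,[s])$ with $\deg M=b$ form a $\PP^{a-1}$-bundle $H$ over $\Pic^b(B)$. It is an irreducible family of divisors on $X$, of dimension $a$.

\begin{lemma}\label{lem:integral}
A general member of $H$ is reduced and irreducible.
\end{lemma}
\begin{proof}
\emph{Step 1: slopes of divisors.}
For a nonzero effective divisor $\Delta$ on $X$, put $\cV_\Delta=\pi_*\cO_X(\Delta)$. By Borel--Weil, this is a line bundle or a bundle as in (a). Let $N_\Delta$ be its rank and $\sigma_\Delta$ its slope. It has a section, so $\sigma_\Delta\ge0$. If $N_\Delta=1$, then $\Delta$ is a sum of fibres and $\sigma_\Delta>0$. We have
\begin{equation}\label{eq:additive}
 \sigma_{\Delta+\Delta'}=\sigma_\Delta+\sigma_{\Delta'},\qquad
 N_{\Delta+\Delta'}\ge N_\Delta+N_{\Delta'}-1 .
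\end{equation}
Indeed, the Cartan product makes $\cV_{\Delta+\Delta'}$ a direct summand of the semistable bundle $\cV_\Delta\otimes\cV_{\Delta'}$. The inequality holds for any two nonempty linear systems on the integral variety $F$.

Since $\Pic^0(X)=\Pic^0(B)$, the effective divisors algebraically equivalent to $\Delta$ are given by the sections of the degree-zero twists of $\cV_\Delta$. If $\sigma_\Delta>0$, they form an irreducible family of dimension $\sigma_\Delta N_\Delta$. If $\sigma_\Delta=0$, we call $\Delta$ \emph{flat}. In that case $\cV_\Delta$ is a sum of line bundles of degree zero, which by (a) are not all isomorphic. The divisors algebraically equivalent to $\Delta$ then form finitely many complete linear systems, and there are at least two of these.

\smallskip\noindent
\emph{Step 2: there are no flat components.}
Let $\Delta\in H$ be very general. Write $\Delta=\Delta_0+\Delta'$, where $\Delta_0$ collects the flat components with their multiplicities. Suppose that $\Delta_0\ne0$. The members of $H$ containing some member of $|\Delta_0|$ form a closed subset. There are only countably many flat linear systems, and $\Delta$ is very general, so this subset is all of $H$.

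By Step~1, there is an effective divisor $\Delta_0'$ which is algebraically, but not linearly, equivalent to $\Delta_0$. The divisor $\Delta_0'+\Delta'$ belongs to $H$, so it contains some $\Delta_0''\in|\Delta_0|$. All components of $\Delta_0''$ are flat by \eqref{eq:additive}, and no component of $\Delta'$ is. Hence $\Delta_0''\le\Delta_0'$. The two divisors are numerically equivalent, so they are equal. This contradicts the choice of $\Delta_0'$.

\smallskip\noindent
\emph{Step 3: there is only one component.}
Write $\Delta=\Delta_1+\dots+\Delta_l$ as a sum of prime divisors, with slopes $\sigma_i>0$ and ranks $N_i$. As $\Delta$ is very general, the sums of divisors algebraically equivalent to the $\Delta_i$ fill up $H$. Thus
\[
 N\sum_i\sigma_i=\dim H\le\sum_i\sigma_iN_i .
\]
Since $N_i\le N$, all $N_i$ are equal to $N$. If $l\ge2$, then \eqref{eq:additive} gives $N\ge2N-1$, which is false. So $l=1$. Integrality is an open condition, and the lemma follows.
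\end{proof}

\begin{lemma}\label{lem:points}
Let $\cW\subset\cV$ be the sheaf of sections through $v$ general points of $X$.
\begin{enumerate}
\item If $v<a$, then $H^1(\cW\otimes M)=0$ for all $M\in\Pic^b(B)$.
\item If $v=a$, then $\cW$ is regular.
\item If $v>a$, then $H^0(\cW\otimes M)=0$ for all $M\in\Pic^b(B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $I\subset H\times X^v$ be the incidence scheme of divisors with $v$ points on them. It is flat over $H$, with integral general fibre by Lemma~\ref{lem:integral}. So it is integral, of dimension $a-v+\dim X^v$. This proves (3).

For $v\le a$ the map $I\to X^v$ is surjective, by Lemma~\ref{lem:virtual} in genus one. Its general fibre is reduced of pure dimension $a-v$. Moreover, each component of that fibre meets any dense open subset of $I$ fixed in advance.

Let $v<a$. Consider the open subset of $I$ where the points impose independent conditions on $H^0(\cV\otimes M)$. It is nonempty. If general points imposed dependent conditions for some $M$, then $\PP H^0(\cW\otimes M)$ would have dimension at least $a-v$. It would be a component of the fibre that misses this open subset, which is impossible. Since $H^1(\cV\otimes M)=0$, this proves (1).

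Let $v=a$. The general fibre is finite and reduced, so it has $N$ points by Lemma~\ref{lem:virtual}. They lie over distinct line bundles $M$, since otherwise the fibre would contain a line. The bundles $\cW\otimes M$ have degree zero and almost all of them have no sections, so $\cW$ is semistable. It contains $N$ nonisomorphic line bundles of its own slope, and is therefore their direct sum.
\end{proof}

\subsection{Adding the conditions at the nodes}

Fix $u\ge0$ lines in $V$. Choose general points $p_1,\dots,p_u\in B$, and let $\ell_i\subset\cV_{p_i}$ be a general $G$-translate of the $i$-th line. Choose general points $x_1,\dots,x_v\in X$. Let $\cW\subset\cV$ be the sheaf of sections $s$ through the $x_j$ with $s(p_i)\in\ell_i$ for all $i$. For any integer $b$, we now put $a=\deg\cV+N(b-u)$. Then
\[
 \chi(\cW\otimes M)=a+u-v\qquad\text{for }M\in\Pic^b(B).
\]

\begin{proposition}\label{prop:elliptic}
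Assume that $a\ne0$ or that $\cV$ is regular.
\begin{enumerate}
\item If $a+u-v<0$, then $H^0(\cW\otimes M)=0$ for all $M\in\Pic^b(B)$.
\item If $a+u-v=0$, then $\cW$ is regular.
\end{enumerate}
\end{proposition}
\begin{proof}
Let each $\ell_i$ vary in the closure of its orbit, and let the points vary, subject to $\cW$ having colength $u(N-1)+v$ in $\cV$. This is an irreducible parameter space, and both conclusions are open conditions on it. So one example suffices.

\smallskip\noindent
\emph{Reduction to $uv=0$.}
If $u,v>0$, choose $x_v$ over $p_u$ so that it does not annihilate $\ell_u$. This is possible because $F$ spans $V^\vee$. The two conditions together say that $s(p_u)=0$. We are reduced to the statement for $(u-1,v-1,b-1)$, which has the same value of $a$.

\smallskip\noindent
\emph{The case $u=0$.}
If $a<0$, then $\cV\otimes M$ has no sections, by semistability. If $a>0$, apply Lemma~\ref{lem:points}. If $a=0$, then $\cV$ is regular, which settles the case $v=0$. There are then only $N$ pairs $(M,[s])$, and none passes through a general point. This settles the case $v>0$.

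\smallskip\noindent
\emph{The case $v=0<u$.}
Here $u\le-a$. The closed orbit in $\PP(V)$ lies in the closure of every orbit, so we may take the $\ell_i$ to be general points of the flag bundle of $V^\vee$. The sheaf of sections of $\cV^\vee$ through these points is
\[
 \cW'=\cW^\vee(-p_1-\dots-p_u).
\]
Put $M'=M^{-1}(p_1+\dots+p_u)$. Then $\deg(\cV^\vee\otimes M')=-a$, and $H^0(\cW\otimes M)$ is dual to $H^1(\cW'\otimes M')$. Both assertions now follow from Lemma~\ref{lem:points} for $V^\vee$.
\end{proof}

\section{The count for multiplicity-free representations}\label{sec:count}

\begin{theorem}\label{thm:through-points}
Let $V$ be multiplicity-free, fix $e$, and let $(C,P)$ be general of genus $g\ge2$ and type $\tau$. If $D_e<0$, then $\Quot_e(V_P)$ is empty. If $D_e\ge0$, and either $\chi_e\ne0$ or $\tau_\ad=0$, then the subscheme of $\Quot_e(V_P)$ passing through $D_e$ general points of the flag bundle consists of $N^g$ reduced points.
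\end{theorem}
\begin{proof}
Take $B$ and $P_0$ as in Section~\ref{sec:elliptic}. Put $n=g-1$, $b=-e$ and $v=\max(D_e,0)$, and let $\xi$ be a general diagonal gluing datum. Each $A_i$ has $N$ eigenspaces, all of them lines. A choice $\ell=(\ell_1,\dots,\ell_n)$ of eigenlines gives a sheaf $\cW_\ell$ as in Proposition~\ref{prop:elliptic}, with
\[
 u=n,\qquad a=\chi_e,\qquad a+u-v=D_e-v .
\]
The hypothesis of that proposition holds: either $\chi_e\ne0$, which is automatic when $D_e<0$, or $\cV$ is regular by (b). There are finitely many choices of $\ell$, so the proposition applies to all of them at once. By Lemma~\ref{lem:diagonal}, the sections occurring in $Z_\xi$ are the nonzero sections of the bundles $\cW_\ell\otimes M$.

If $D_e<0$ there are no such sections, and Proposition~\ref{prop:transport}(1) applies.

Let $D_e\ge0$. Each $\cW_\ell$ is regular, so it gives exactly $N$ pairs $(M,[s])$. We check that $s(p_i)\ne0$ for all $i$. A section vanishing at $p_i$ is a section of $\cW''\otimes M(-p_i)$, where $\cW''$ is defined by omitting the condition at $p_i$. For this sheaf $u$ and $b$ drop by one, so $a$ is unchanged and $a+u-v=-1$. It has no sections, by Proposition~\ref{prop:elliptic}(1).

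By Lemma~\ref{lem:diagonal}, each of our pairs determines $\ell$ and a unique point of $Z_\xi$, and this point is invertible. Thus $Z_\xi$ consists of $N^n\cdot N=N^g$ invertible points. Proposition~\ref{prop:transport}(2) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Part (1) is contained in Theorem~\ref{thm:through-points}. If $D_e=0$, then $\chi_e=1-g\ne0$, so $\Quot_e(V_P)$ consists of $N^g$ reduced points. They are maximal subbundles because $D_{e+1}=-N<0$. Part (3) follows from Theorem~\ref{thm:through-points} and Lemma~\ref{lem:virtual}.
\end{proof}

\begin{remark}
In genus one the hypothesis on $V$ is necessary. For a general topologically trivial $P$, the bundle $V_P$ is a sum of line bundles of degree zero, each repeated according to the multiplicity of a weight. It has finitely many maximal line subbundles only if $V$ is multiplicity-free. A count for other representations would need a degeneration that does not treat the handles one at a time.
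\end{remark}

\section{Subbundles of higher rank}\label{sec:higher}

\begin{proposition}\label{prop:char-p}
Let $C$ be a smooth curve of genus $g\ge2$ over $\overline{\mathbb F}_p$, with $p$ odd. There is a bundle $E$ of rank two and degree zero on $C$ with the following property. For $0<w<N\le p$, every rank-$w$ subsheaf $W\subset\Sym^{N-1}E$ satisfies
\[
 p\deg W\le-w(N-w)(g-1),
\]
and equality holds for only finitely many $W$.
\end{proposition}
\begin{proof}
\emph{Step 1: a dormant oper.}
We follow \cite{JP15}. Let $\Phi:C'\to C$ be the relative Frobenius morphism with target $C$, and let $Q$ be a line bundle of degree $1-g$ on $C'$. Then $\Phi_*Q$ has rank $p$ and degree $(p-2)(g-1)$. The inequality \eqref{eq:hirschowitz} holds in every characteristic, by lifting and the properness of Quot schemes. It gives a subsheaf $E\subset\Phi_*Q$ of rank two and degree zero.

The kernel $L$ of $\Phi^*E\to Q$ is a line subbundle of degree at least $g-1$. It is not preserved by the canonical connection $\nabla$. Otherwise it would descend to a subsheaf of $E$ mapping to zero in $\Phi_*Q$. Hence the second fundamental form
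\[
 L\longrightarrow(\Phi^*E/L)\otimes\omega_{C'}
\]
is nonzero. Comparing degrees shows that $\deg L=g-1$ and that this map is an isomorphism.

\smallskip\noindent
\emph{Step 2: the degree bound.}
Filter $\cS=\Phi^*\Sym^{N-1}E$ by the subbundles $\cS^j$ of multiples of $L^j$. The quotient $\mathrm{gr}^j\cS=\cS^j/\cS^{j+1}$ is a line bundle of degree $(2j-N+1)(g-1)$, for $0\le j<N$. The map $\mathrm{gr}^j\cS\to\mathrm{gr}^{j-1}\cS\otimes\omega_{C'}$ induced by $\nabla$ is $j$ times the second fundamental form. Since $N\le p$, it is an isomorphism for $1\le j<N$.

The subsheaf $\Phi^*W$ is preserved by $\nabla$. So if $\mathrm{gr}^j\Phi^*W$ is nonzero and $j\ge1$, then $\mathrm{gr}^{j-1}\Phi^*W$ is nonzero too. The nonzero graded pieces are therefore those with $0\le j<w$, and
\[
 p\deg W=\deg\Phi^*W\le\sum_{j=0}^{w-1}(2j-N+1)(g-1)=-w(N-w)(g-1).
\]

\smallskip\noindent
\emph{Step 3: finiteness.}
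If equality holds, then $\Phi^*W\to\cS/\cS^w$ is an isomorphism. Thus $W$ defines a splitting of $\cS\to\cS/\cS^w$, and this splitting determines $W$. The splittings form an affine space. The reduced Quot scheme of these $W$ is proper and maps injectively to it, so it is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Let $S$ be an integral scheme, flat and of finite type over $\mathbb Z$, carrying a family of smooth curves of genus $g$. The stack of bundles of rank two and degree zero on the fibres is smooth over $S$ with geometrically irreducible fibres, so it is irreducible. For fixed $N$ and $p$, the conclusions of Proposition~\ref{prop:char-p} say that finitely many Quot schemes are empty or finite. They define an open substack. If $S$ has a point of characteristic $p$, this substack is nonempty, so it meets the generic fibre.

For a general curve, take $S$ to be a connected smooth chart of the moduli stack of curves over $\mathbb Z$ containing a point of characteristic $p$. For a given complex curve, take $S$ to be the spectrum of a finitely generated subring of $\mathbb C$ over which it has a smooth model. This has points of all but finitely many characteristics. The degree bound follows in both cases.

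For $N=p$, the bound gives equality in \eqref{eq:hirschowitz}, and the critical Quot scheme is finite. Consider the open substack of all bundles of rank $p$ and degree zero whose critical Quot scheme is finite. It is smooth and irreducible. Over it, the relative Quot scheme is finite and has the expected dimension, so it is a local complete intersection and hence flat. Its degree is constant, and equals $m(p,0,w,g)$ by Holla's theorem \cite{Hol04}.
\end{proof}

\begin{thebibliography}{ACCMT20}

\bibitem[AK80]{AK80}
A.~Altman and S.~Kleiman, Compactifying the Picard scheme, \emph{Adv. Math.} 35 (1980), 50--112.

\bibitem[ACCMT20]{ACCMT20}
M.~Aprodu, G.~Casnati, L.~Costa, R.~M. Mir\'o-Roig and M.~Teixidor i Bigas, Theta divisors and Ulrich bundles on geometrically ruled surfaces, \emph{Ann. Mat. Pura Appl.} 199 (2020); arXiv:1904.01498.

\bibitem[Bho06]{Bho06}
U.~N. Bhosle, Maximal subsheaves of torsion-free sheaves on nodal curves, \emph{J. London Math. Soc.} 74 (2006), 59--74.

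\bibitem[Deb26]{Deb26}
A.~Debnath, Counting maximal subbundles on singular curves, arXiv:2611.36970.

\bibitem[DKO07]{DKO07}
M.~D\"urr, A.~Kabanov and Ch.~Okonek, Poincar\'e invariants, \emph{Topology} 46 (2007), 225--294.

\bibitem[EH86]{EH86}
D.~Eisenbud and J.~Harris, Limit linear series: basic theory, \emph{Invent. Math.} 85 (1986), 337--371.

\bibitem[FM99]{FM99}
R.~Friedman and J.~W. Morgan, Obstruction bundles, semiregularity, and Seiberg--Witten invariants, \emph{Comm. Anal. Geom.} 7 (1999), 451--495.

\bibitem[Got49]{Got49}
M.~Got\^o, A theorem on compact semi-simple groups, \emph{J. Math. Soc. Japan} 1 (1949), 270--272.

\bibitem[Har70]{Har70}
R.~Hartshorne, \emph{Ample Subvarieties of Algebraic Varieties}, Lecture Notes in Math. 156, Springer, 1970.

\bibitem[Hir88]{Hir88}
A.~Hirschowitz, Probl\`emes de Brill--Noether en rang sup\'erieur, \emph{C. R. Acad. Sci. Paris} 307 (1988), 153--156.

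\bibitem[Hol04]{Hol04}
Y.~I. Holla, Counting maximal subbundles via Gromov--Witten invariants, \emph{Math. Ann.} 328 (2004), 121--133.

\bibitem[Jos17]{Jos17}
K.~Joshi, The degree of the dormant operatic locus, \emph{Int. Math. Res. Not.} (2017); arXiv:1311.4359.

\bibitem[JP15]{JP15}
K.~Joshi and C.~Pauly, Hitchin--Mochizuki morphism, opers and Frobenius-destabilized vector bundles over curves, \emph{Adv. Math.} 274 (2015), 39--75.

\bibitem[JRXY06]{JRXY06}
K.~Joshi, S.~Ramanan, E.~Z. Xia and J.-K. Yu, On vector bundles destabilized by Frobenius pull-back, \emph{Compos. Math.} 142 (2006), 616--630.

\bibitem[LL95]{LL95}
T.-J. Li and A.~Liu, General wall crossing formula, \emph{Math. Res. Lett.} 2 (1995), 797--810.

\bibitem[OS79]{OS79}
T.~Oda and C.~S. Seshadri, Compactifications of the generalized Jacobian variety, \emph{Trans. Amer. Math. Soc.} 253 (1979), 1--90.

\bibitem[OT02]{OT02}
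Ch.~Okonek and A.~Teleman, Gauge theoretical equivariant Gromov--Witten invariants and the full Seiberg--Witten invariants of ruled surfaces, \emph{Comm. Math. Phys.} 227 (2002), 551--585.

\bibitem[PRV67]{PRV67}
K.~R. Parthasarathy, R.~Ranga Rao and V.~S. Varadarajan, Representations of complex semi-simple Lie groups and Lie algebras, \emph{Ann. of Math.} 85 (1967), 383--429.

\bibitem[RR84]{RR84}
S.~Ramanan and A.~Ramanathan, Some remarks on the instability flag, \emph{T\^ohoku Math. J.} 36 (1984), 269--291.

\bibitem[Seg89]{Seg89}
C.~Segre, Recherches g\'en\'erales sur les courbes et les surfaces r\'egl\'ees alg\'ebriques II, \emph{Math. Ann.} 34 (1889), 1--25.

\bibitem[Sun08]{Sun08}
X.~Sun, Direct images of bundles under Frobenius morphism, \emph{Invent. Math.} 173 (2008), 427--447.

\bibitem[Tei04]{Tei04}
M.~Teixidor i Bigas, Subbundles of maximal degree, \emph{Math. Proc. Cambridge Philos. Soc.} 136 (2004), 541--545.

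\bibitem[Wak14]{Wak14}
Y.~Wakabayashi, An explicit formula for the generic number of dormant indigenous bundles, \emph{Publ. Res. Inst. Math. Sci.} 50 (2014), 383--409.

\end{thebibliography}
\end{document}
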